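# Limits and Enhancement of Particle Transfer by Lattice Modulation for Interacting Fermions in a Trapped Three Dimensional Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far a modulation of the lattice depth can transfer $N$ fermions in the three dimensional Hubbard model with a harmonic trap. The Schrödinger equation is treated without approximation. For a sinusoidal modulation of any frequency, resonant or not, we prove that the root mean square radius of the cloud grows at most like $N(\ln t/\ln\ln t)^4$. The exponent does not depend on the particle number. We also prove that random switching among three lattice depths, within the same range of depths, brings the cloud to radius $R$ in a mean time of at most order $NR^3\ln R$. The time needed for a large transfer is thus reduced from stretched exponential to polynomial in $R$.

**Keywords:** optical lattice modulation, particle transfer, Fermi Hubbard model, harmonic trap, normal form, entropy production

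## 1. Introduction

Modulating the lattice depth is a standard way to excite fermionic atoms, and its theory has mostly concerned the double occupancy [2–4]. Inoue, Nakamura and Yamanaka [1] proposed it as a means of moving atoms outward in a trap. They used a time-dependent Gutzwiller approximation on $18^3$ sites with $N\le200$. They found that the variance of the cloud increases most when the frequency matches the interaction energy and when the amplitude and particle number are large. Such a calculation cannot tell how far the transfer continues, or whether a sinusoidal drive is a good choice.

The rigorous results known to us do not settle these questions. Bounds on heating [5] require a drive that is fast compared with the local energies, while in a trap the energy of a hop is unbounded. Confinement of interacting particles has been proved for static linear potentials in one dimension [6, 7].

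The closest results concern Sobolev norms. In momentum space the trap is a Laplacian on a $3N$ dimensional torus, and the cloud radius is an $H^1$ seminorm. For time-dependent potentials on tori, Bourgain proved a $t^\epsilon$ bound [8], which has been generalized [9] and sharpened for more regular potentials [10]. Logarithmic bounds were obtained in low dimension [11, 12]. These works fix the dimension, so they give no control in $N$, and they do not include the Hubbard interaction. Growth under random forcing has been proved for one-particle equations [13–15].

In this paper we prove two results for the model of Ref. 1, with $\sigma^2$ the mean square radius of the cloud.

1. Every sinusoidal modulation gives $\sigma(t)=O\big(N(\ln t/\ln\ln t)^4\big)$, with explicit constants.
2. A randomly switched modulation of arbitrarily small amplitude reaches $\sigma=R$ in mean time $O(NR^3\ln R)$.

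Neither result assumes weak hopping or weak interaction. The main new tool is a convex function of the particle positions that all short resonant many-body processes conserve exactly. It combines Pöschel's choice of resonance widths [16] with the fusion mechanism of sum-of-norms clustering [17]. The normal form iteration is of the type used in Ref. 5. The second result rests on an entropy inequality in the spirit of Stam's [18].

Section 2 constructs the invariant and the normal form. Section 3 proves the two results and compares them, and Sec. 4 gives a summary.

## 2. Normal form approach

### 2.1 Invariant of the resonant processes

We set $\hbar=1$ and measure the lattice sites $x$ from the trap center, which may be any point. The Hamiltonian is
$$
H(t)=\kappa Q+W(t),\qquad W(t)=J(t)T+U(t)D,\qquad\kappa>0,\tag{1}
$$
$$
Q=\sum_{x,s}|x|^2n_{xs},\qquad T=-\sum_{|x-y|=1,\,s}c^\dagger_{xs}c_{ys},\qquad D=\sum_xn_{x\uparrow}n_{x\downarrow}.
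$$
The lattice is infinite unless stated otherwise. We measure the transfer by the variance about the trap center,
$$
\sigma^2(t)=\langle\psi(t)|Q|\psi(t)\rangle/N .
$$

We call $c^\dagger_{xs}c_{ys}$ with $|x-y|=1$, and $n_{x\uparrow}n_{x\downarrow}$, *letters*. A *word* $w$ is an ordered product of $|w|\ge1$ letters whose supports overlap in a connected pattern. Its support has at most $2|w|$ sites and diameter at most $|w|$. It satisfies $[Q,w]=q(w)w$ for a real number $q(w)$.

A word maps an occupation state either to zero or to another occupation state, up to sign. In the latter case we follow the hops. The positions $X=(x_1,\dots,x_N)$ then become $X'=(x_i+\delta_i)_i$ with $\sum_i|\delta_i|\le|w|$, and every particle that moves starts and ends in the support of $w$.

Fix an integer $L\ge1$ and an energy $\Omega>0$. A word is *resonant* if $\kappa|q(w)|\le\Omega$. Put
$$
b=NL^2+\Omega/(2\kappa).
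$$

We begin with one particle. Let $K=(k_1,\dots,k_m)$, $0\le m\le3$, run over the linearly independent families of integer vectors of length at most $L$. Let $P_K$ be the orthogonal projection onto their span. Let $\operatorname{vol}K$ be the square root of their Gram determinant, with $\operatorname{vol}\emptyset=1$, so that $1\le\operatorname{vol}K\le L^m$. Define
$$
\alpha_0=0,\qquad \alpha_m=3^mbL^{m-1}\ (m\ge1),\qquad r_K=\alpha_m/\operatorname{vol}K,
$$
$$
g(y)=\max_K\big\{|y|^2-|P_Ky|^2+r_K^2\big\}.\tag{2}
$$
The function $g$ is convex, $\sqrt g$ is 1-Lipschitz, and $|y|^2\le g(y)\le|y|^2+(27bL^2)^2$.

**Lemma 1.** *Let $k\in\mathbb Z^3$ with $|k|\le L$ and $|k\cdot y|\le b$. Then every subgradient of $g$ at $y$ is orthogonal to $k$.*

*Proof.* Subgradients are convex combinations of the vectors $2(1-P_K)y$ with $K$ maximizing in Eq. (2). It suffices to show that the span of every maximizing $K$ contains $k$.

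Comparison with the empty family gives $|P_Ky|\le r_K$. Suppose that $k$ is outside the span. Put $K'=(K,k)$ and $k_\perp=(1-P_K)k$. Then
$$
|k_\perp|=\operatorname{vol}K'/\operatorname{vol}K\le L,\qquad |y\cdot k_\perp|\le b+Lr_K .
$$
Hence
$$
r_K+\frac{|y\cdot k_\perp|}{|k_\perp|}\le\frac{2L\alpha_m+bL^m}{\operatorname{vol}K'}<r_{K'} .
$$
Since $|P_{K'}y|^2-|P_Ky|^2=(y\cdot k_\perp)^2/|k_\perp|^2$, the family $K'$ gives a strictly larger value than $K$. This is a contradiction. ∎

The sum $\sum_ig(x_i)$ is not invariant, because two neighboring particles can hop in opposite directions at little cost in energy. We therefore let the particles exchange bounded displacements:
$$
F(X)^2=\min_u\sum_{i=1}^Ng\Big(x_i-\sum_ju_{ij}\Big),\qquad u_{ij}=-u_{ji}\in\mathbb R^3,\quad|u_{ij}|\le L .\tag{3}
$$
The function $F\ge0$ is symmetric, so it defines an operator diagonal in the occupation basis. By the properties of $g$, it is 1-Lipschitz on $\mathbb R^{3N}$ and
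$$
|X|-\sqrt N\,NL\le F(X)\le|X|+27\sqrt N\,bL^2 .\tag{4}
$$

**Lemma 2.** *Every resonant word with $|w|\le L$ commutes with $F$.*

*Proof.* Let $w$ map $X$ to $X'$. Take a minimizer $u$ for $X$, and put $y_i=x_i-\sum_ju_{ij}$. By convex optimality there are subgradients $v_i\in\partial g(y_i)$ such that $u$ maximizes $\sum_{i<j}u_{ij}\cdot(v_i-v_j)$ over the admissible set. Thus $u_{ij}$ is a subgradient of $L|\cdot|$ at $v_i-v_j$. The subgradient inequality for $g$ and this maximality give
$$
F(X')^2\ge F(X)^2+\sum_iv_i\cdot\delta_i .\tag{5}
$$

We first show that nearby particles have the same $v_i$. For $i\ne j$,
$$
x_i-x_j=(y_i-y_j)+2u_{ij}+\sum_{l\ne i,j}(u_{il}-u_{jl}).
$$
Take the scalar product with $v_i-v_j$. The first term and each term of the sum are nonnegative, by monotonicity of the subgradients of $g$ and of $|\cdot|$. Therefore
$$
(x_i-x_j)\cdot(v_i-v_j)\ge2L|v_i-v_j| .
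$$
So $v_i=v_j$ whenever $|x_i-x_j|\le L$. In particular, all particles moved by $w$ share one vector.

Let $j$ be one of these particles (if there is none, $X'=X$), and put $k=\sum_i\delta_i$. Then $|k|\le L$, and the sum in Eq. (5) equals $v_j\cdot k$. From $q(w)=\sum_i\delta_i\cdot(2x_i+\delta_i)$ we obtain $|q(w)-2k\cdot x_j|\le2L^2$. Since $|y_j-x_j|\le(N-1)L$, it follows that
$$
|k\cdot y_j|\le\Omega/(2\kappa)+L^2+(N-1)L^2=b .
$$
Lemma 1 gives $v_j\cdot k=0$, so $F(X')\ge F(X)$. The same argument for $w^\dagger$ gives the opposite inequality. ∎

### 2.2 Dynamics

In this subsection the lattice is a finite box, and no estimate depends on its size. We make the following assumption.

**(A)** $J$ and $U$ are real for real $t$, and are bounded and analytic in a strip $|\operatorname{Im}t|<a$. With suprema over this strip, we write $\Lambda=24\sup|J|+\sup|U|$ and suppose $\Lambda>0$.

Fix $z\ge2$. For a formal sum $A=\sum_wA_w(t)w$ with analytic coefficients and $0\le n\le L$, define
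$$
\|A\|_n=\sup_x\sum_{w:\,x\in\operatorname{supp}w}\big(ze^{1-n/L}\big)^{|w|}\sup_{|\operatorname{Im}t|<a(1-n/2L)}|A_w(t)| .
$$
Each site belongs to at most 24 hopping letters, so $\|W\|_0\le\varepsilon:=ez\Lambda$.

Only words with overlapping supports contribute to a commutator $[A,B]$. Suppose that we lower the weight per letter by a factor $e^{-\delta}$. Using $|\operatorname{supp}w|\le2|w|$ and $|w|e^{-\delta|w|}\le1/(e\delta)$, we can bound the new norm of $[A,B]$ by $8\|A\|\|B\|/(e\delta)$. Applying this $k$ times with $\delta=1/(kL)$ gives
$$
\frac1{k!}\|\operatorname{ad}_A^kB\|_{n+1}\le(8L\|A\|_n)^k\|B\|_n .\tag{6}
$$

**Lemma 3.** *Let $\Omega=zL(64\varepsilon+4/a)$. There are anti-Hermitian operators $A_0(t),\dots,A_{L-1}(t)$ such that $\psi_L=e^{A_{L-1}}\cdots e^{A_0}\psi$ evolves with the Hamiltonian $\kappa Q+Z+E$. Here $Z$ contains only resonant words, and*
$$
\|Z\|_L\le2\varepsilon,\qquad\|E\|_L\le\varepsilon z^{-L},\qquad\sum_n\|A_n\|_n\le1 .
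$$

*Proof.* Start from $Z_0=0$ and $E_0=W$. Suppose that the Hamiltonian after $n$ steps is $\kappa Q+Z_n+E_n$, with $\|Z_n\|_n\le2\varepsilon$ and $\|E_n\|_n\le\varepsilon_n:=\varepsilon z^{-n}$. Split $E_n$ into its resonant part $E^{\rm r}$ and the rest $E^{\rm nr}$, and set
$$
A=A_n=\sum_w\frac{E^{\rm nr}_w}{\kappa q(w)}\,w .
$$
Then $[\kappa Q,A]=E^{\rm nr}$ and $\|A\|_n\le\varepsilon_n/\Omega$. For real $t$ the operator $A$ is anti-Hermitian, since its matrix elements are those of the Hermitian $E^{\rm nr}$ divided by differences of $\kappa Q$.

The transformed Hamiltonian has $Z_{n+1}=Z_n+E^{\rm r}$ and
$$
E_{n+1}=\sum_{k\ge1}\frac{\operatorname{ad}_A^k(Z_n+E_n)}{k!}-\sum_{k\ge1}\frac{\operatorname{ad}_A^kE^{\rm nr}}{(k+1)!}+i\sum_{k\ge0}\frac{\operatorname{ad}_A^k\dot A}{(k+1)!}.
$$
We have $8L\|A\|_n\le1/2$. On the next strip, Cauchy's estimate bounds the norm of $\dot A$ by $(2L/a)\|A\|_n$. Equation (6) therefore gives
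$$
\|E_{n+1}\|_{n+1}\le\frac{16L\varepsilon_n}{\Omega}\,4\varepsilon+\frac{4L\varepsilon_n}{a\Omega}=\frac{\varepsilon_n}{z}.
$$
Finally $\sum_n\varepsilon_n\le2\varepsilon$, which bounds both $Z_{n+1}$ and $\sum_n\|A_n\|_n$ as required. ∎

To pass to operator norms, note that a word has at most one nonzero matrix element in each row and column. It acts only if its support contains an occupied site, and it changes $F$ by at most $|w|$. The Schur test on the $N$-particle space gives
$$
\|[A,F]\|_{\rm op}\le N\sup_x\sum_{w:\,x\in\operatorname{supp}w}|w|\,|A_w| .\tag{7}
$$

## 3. Analytical Results

### 3.1 Parameters

As in Ref. 1, the Hubbard parameters depend on the lattice depth $V_0$ through $\tilde v=V_0/E_{\rm R}$:
$$
U=4\sqrt{2\pi}\,(a_s/\lambda)\,\tilde v^{3/4}E_{\rm R},\qquad J=(4/\sqrt\pi)\,\tilde v^{3/4}e^{-2\sqrt{\tilde v}}E_{\rm R}.\tag{8}
$$
Here $E_{\rm R}$ is the recoil energy, $a_s\neq0$ the scattering length and $\lambda$ the laser wavelength. The sinusoidal modulation is
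$$
V_0(t)=\bar V_0-\delta V\sin(\omega t+\theta),\qquad t\ge0,\quad0<\delta V<\bar V_0 .\tag{9}
$$
It satisfies (A) with
$$
a=\omega^{-1}\operatorname{arccosh}(\bar V_0/\delta V).\tag{10}
$$
Indeed, $\operatorname{Re}V_0>0$ and $|V_0|\le2\bar V_0$ in this strip. These inequalities also bound $\Lambda$ independently of $\omega$, $\delta V$ and $\theta$.

By Eq. (8), $J$ is an analytic function of $U$ that is not affine. Every interval $[\bar V_0-\delta V,\bar V_0+\delta V]$ therefore contains three depths whose parameters $(J_m,U_m)$, $m=1,2,3$, are not collinear.

### 3.2 Response to sinusoidal modulation of any frequency and amplitude

**Theorem 1.** *Assume (A), and put $\gamma=(\Lambda+1/a)/\kappa$. For every $N$, every initial state and every integer $L\ge1$,*
$$
\sigma(t)\le\sigma(0)+40\,NL^4+10^4\,\gamma\,N^{1/2}L^{7/2}\qquad\text{for }0\le\Lambda t\le(NL)^{L/4}.\tag{11}
$$
*This holds in any finite box and on the infinite lattice.*

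*Proof.* First take a finite box. Use Lemma 3 with $z=2(NL)^{1/4}$, so that
$$
\Omega\le696\,L(NL)^{1/2}(\Lambda+1/a).
$$
Construct $F$ with this $\Omega$. By Lemma 2, only $E$ and the words of $Z$ longer than $L$ fail to commute with $F$. For these longer words $|w|\le Lz^{|w|-L}$. Equation (7) then gives
$$
\|[\kappa Q+Z+E,F]\|_{\rm op}\le3NL\varepsilon z^{-L}.
$$
By Duhamel's formula, $\|F\psi_L\|$ grows at most at this rate.

Each factor $e^{\pm A_n}$ changes $\|F\psi\|$ by at most $\|[A_n,F]\|_{\rm op}\le N\|A_n\|_n$. Hence
$$
\|F\psi(t)\|\le\|F\psi(0)\|+2N+3NL\varepsilon z^{-L}t .
$$
Divide by $\sqrt N$ and use Eq. (4):
$$
\sigma(t)\le\sigma(0)+NL+27NL^4+\frac{27\,\Omega L^2}{2\kappa}+2\sqrt N+3e\sqrt N\,Lz^{1-L}\Lambda t .
$$
In the stated time range the last term is at most $9NL^4$. Inserting the bound on $\Omega$ gives Eq. (11).

For the infinite lattice, apply the estimate to the initial state projected onto increasing boxes. The truncated operators $W$ are uniformly bounded on the $N$-particle space and converge strongly. By the Dyson series the evolved states converge, and Fatou's lemma gives Eq. (11). ∎

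Choosing $L=(4+o(1))\ln t/\ln\ln t$, we obtain for every state with finite $\sigma(0)$
$$
\limsup_{t\to\infty}\frac{\sigma(t)}{N(\ln t/\ln\ln t)^4}\le40\cdot4^4 .\tag{12}
$$
The frequency, amplitude, interaction and trap strength have all dropped out of this bound. In particular, the resonance $\omega=\bar U$ of Ref. 1, where $\bar U$ is the interaction at depth $\bar V_0$, cannot sustain growth with any positive power of time. The same holds for any finite sum of sinusoids whose amplitudes add up to less than $\bar V_0$, since such a drive also satisfies (A).

### 3.3 Response to randomly switched modulation

Take three depths as in Sec. 3.1, with Hamiltonians $H_m=\kappa Q+W_m$. Fix a target radius $R\ge2$ and a step $\tau=\eta/R$. In each time interval of length $\tau$, choose one of the three depths independently and uniformly. For each sequence of choices, $\sigma(t)$ is defined as before. Let $\nu$ be the first integer $n\ge0$ with $\sigma(n\tau)\ge R$. It depends only on the sequence, and no measurement is involved.

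**Theorem 2.** *There are $\eta>0$ and $C_0$, depending only on $\kappa$ and the three pairs $(J_m,U_m)$, with the following property. On the infinite lattice, for every $N$, every $R\ge2$ and every initial state in the domain of $Q$,*
$$
\mathbb E[\nu\tau]\le C_0\,NR^3\ln R .\tag{13}
$$

The ground state used in Ref. 1 is an admissible initial state. By Markov's inequality, at least half of the sequences reach $R$ within twice this time.

*Proof.* The idea is that the three choices lead to distinguishable states, so the averaged state gains entropy. A cloud of radius $R$ can hold only a limited amount of entropy.

We may assume $\sigma(0)<R$. Below, $c$, $C$ and the constants in $O(\cdot)$ depend only on $\kappa$ and $(J_m,U_m)$. Since the three points are not collinear, there are real numbers $\mu_m$ with
$$
\sum_m\mu_m=0,\qquad\sum_m\mu_mW_m=T .\tag{14}
$$
Write $\rho^m(t)=e^{-itH_m}\rho\,e^{itH_m}$ and $\Phi\rho=\frac13\sum_m\rho^m(\tau)$. With $\psi_n=\psi(n\tau)$, define the finite rank operators
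$$
\rho_n=\mathbb E\big[|\psi_n\rangle\langle\psi_n|\,1_{\nu>n}\big],\qquad\chi_n=\mathbb E\big[|\psi_n\rangle\langle\psi_n|\,1_{\nu=n}\big].
$$
Then $\Phi\rho_n=\rho_{n+1}+\chi_{n+1}$. Put $p_n=\operatorname{Tr}\rho_n$. For a cutoff $M$, put $\bar n=\sum_{n<M}p_n=\mathbb E\min(\nu,M)$.

Energy is conserved within each step, and $\|W_m\|_{\rm op}\le CN$. Thus each of $\rho_n$, $\rho_n^m(t)$ and $\chi_n$ satisfies
$$
\operatorname{Tr}\rho Q\le CNR^2\operatorname{Tr}\rho .\tag{15}
$$

*Step 1: local estimates.* We say that $B=\sum_xB_x$ has *degree* $p$ if each $B_x$ acts within a fixed distance of $x$, conserves particle number, annihilates the vacuum, and has norm at most $C(1+|x|)^p$. The expectation of $B_x$ is bounded by its norm times the mean number of particles near $x$. For $p=0,1$, Eq. (15) therefore gives
$$
|\operatorname{Tr}\rho B|\le CNR^p\operatorname{Tr}\rho .
$$
Commutation with $W_m$ preserves the degree. So does the map $B\mapsto B(t)=e^{it\kappa Q}Be^{-it\kappa Q}$, uniformly in $t$. If $B$ has degree 0, then $[Q,B]$ has degree 1, so $B(t)-B$ is $t$ times an operator of degree 1. We also have Duhamel's formula
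$$
\operatorname{Tr}\rho^m(t)B=\operatorname{Tr}\rho B(t)+\int_0^t\operatorname{Tr}\rho^m(r)\,i[W_m,B(t-r)]\,dr .\tag{16}
$$

*Step 2: a signal that distinguishes the depths.* Let $\mathbf e$ be the first lattice unit vector, $x^1$ the first coordinate, and $\Theta$ the one-particle shift by $\mathbf e$. Define
$$
v=i(\Theta-\Theta^\dagger),\qquad d=\tfrac12(x^1v+vx^1),\qquad h=v^2=2-\Theta^2-\Theta^{\dagger2}.
$$
A hat denotes the sum over particles. Then $\hat d$ has degree 1 and $i[T,\hat d]=\hat h$.

The hopping element of $d(t)$ from $x$ to $x+\mathbf e$ is $if_t(x^1+\frac12)$, where $f_t(y)=ye^{2i\kappa ty}$. Up to phases, the elements of $i[T,\hat d(t)]$ are sums of first differences of $f_t$ and its conjugate. Since $|f_t'(y)-f_0'(y)|\le4\kappa|ty|$, the operator $i[T,\hat d(t)]-\hat h$ is $t$ times an operator of degree 1.

Define the signal $s_n=\sum_m\mu_m\operatorname{Tr}\rho_n^m(\tau)\hat d$. Apply Eq. (16) to $\hat d$, and once more to the integrand. By Eq. (14),
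$$
s_n=\int_0^\tau\operatorname{Tr}\rho_n\,\big(i[T,\hat d(\tau-r)]\big)(r)\,dr+O(\tau^2NRp_n)
=\tau\operatorname{Tr}\rho_n\hat h+O(\eta\tau Np_n).\tag{17}
$$

*Step 3: the signal is positive on average.* The operator $h$ is nonnegative but has no gap, so we add a commutator to it. For an integer $\ell\ge2$, let $\zeta_x=\ell^{-2}$ if $|x^1+1|\ge\ell$, and $\zeta_x=0$ otherwise. Set
$$
\beta=\sum_{x:\,\zeta_x\ne0}\frac{\zeta_x}{4i\kappa(x^1+1)}|x+2\mathbf e\rangle\langle x|+{\rm h.c.},
$$
$$
\xi=i[\kappa|x|^2,\beta]=\sum_x\zeta_x|x+2\mathbf e\rangle\langle x|+{\rm h.c.}
$$
Both $\hat\xi$ and $\ell^3\hat\beta$ have degree 0, uniformly in $\ell$. For a one-particle function $f$,
$$
\langle f,(h+\xi)f\rangle=\sum_x(1-\zeta_x)|f(x+2\mathbf e)-f(x)|^2+\sum_x\zeta_x\big(|f(x)|^2+|f(x+2\mathbf e)|^2\big).
$$
If $\zeta_x=0$, then $\zeta_{x+2\ell\mathbf e}\ne0$. Comparing $f$ at these two sites gives
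$$
\|f\|^2\le3\sum_{\zeta_x\ne0}|f(x)|^2+2\ell^2\sum_x|f(x+2\mathbf e)-f(x)|^2 .
$$
Consequently $h+\xi\ge1/(3\ell^2)$.

We have $i[H_m,\hat\beta]=\hat\xi+i[W_m,\hat\beta]$, so Step 1 gives
$$
\operatorname{Tr}(\Phi\rho_n-\rho_n)\hat\beta=\tau\operatorname{Tr}\rho_n\hat\xi+O\big((\eta+\ell^{-3})\tau Np_n\big).
$$
Add this to Eq. (17). Fix $\ell$ large, and then $\eta$ small. We obtain
$$
s_n+\operatorname{Tr}(\Phi\rho_n-\rho_n)\hat\beta\ge c\tau Np_n .
$$
The second terms sum over $n<M$ to $\operatorname{Tr}(\rho_M+\sum_{n\le M}\chi_n-\rho_0)\hat\beta=O(N)$. Hence
$$
\sum_{n<M}s_n\ge N(c\tau\bar n-C).\tag{18}
$$

*Step 4: the signal produces entropy.* Let $S(\rho)=-\operatorname{Tr}\rho\ln\rho$, also for unnormalized $\rho$. For normalized states, the inequality $-\ln x\ge1-x$ applied in the two eigenbases bounds the relative entropy from below:
$$
S(\rho'\|\rho'')\ge\|\sqrt{\rho'}-\sqrt{\rho''}\|_2^2 .
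$$
The Cauchy–Schwarz inequality gives
$$
|\operatorname{Tr}(\rho'-\rho'')\hat d|\le\|\sqrt{\rho'}-\sqrt{\rho''}\|_2\,\big(\|\hat d\sqrt{\rho'}\|_2+\|\hat d\sqrt{\rho''}\|_2\big).
$$
Under Eq. (15), $\|\hat d\sqrt\rho\|_2^2\le CN\operatorname{Tr}\rho(Q+N)\le CN^2R^2$.

For normalized $\rho$ we have $S(\Phi\rho)-S(\rho)=\frac13\sum_mS(\rho^m(\tau)\|\Phi\rho)$. Apply these facts to $\rho_n/p_n$, omitting any $n$ with $p_n=0$, and use $\sum_m\mu_m=0$. This gives
$$
\Delta_n:=S(\Phi\rho_n)-S(\rho_n)\ge\frac{c\,s_n^2}{p_nN^2R^2}.
$$
By Eq. (18) and the Cauchy–Schwarz inequality, either $\tau\bar n\le C$, or
$$
\sum_{n<M}\Delta_n\ge\frac{c\,\tau^2\bar n}{R^2}.\tag{19}
$$

*Step 5: the entropy is limited.* For a normalized state obeying Eq. (15), the Gibbs variational principle gives
$$
S(\rho)\le R^{-2}\operatorname{Tr}\rho Q+N\ln\big[2(1+\sqrt\pi R)^3\big]\le CN\ln R .
$$
The standard upper bound on the entropy of a mixture [19] reads $S(\rho+\chi)\le S(\rho)+S(\chi)$. Since $S(\rho_0)=0$,
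$$
\sum_{n<M}\Delta_n\le S(\rho_M)+\sum_{n=1}^MS(\chi_n)\le CN\ln R+1+\ln(\bar n+1).\tag{20}
$$
For the last step, note that the traces of $\chi_1,\dots,\chi_M,\rho_M$ form the distribution of $\min(\nu,M+1)$. This positive integer variable has mean at most $\bar n+1$, so its Shannon entropy is at most $1+\ln(\bar n+1)$.

Now combine Eqs. (19) and (20) with $\tau=\eta/R$. Use $\ln(\bar n+1)\le\epsilon(\bar n+1)+\ln(1/\epsilon)$, with $\epsilon$ a small multiple of $R^{-4}$. We find $\bar n\le CNR^4\ln R$. In both cases, therefore, $\tau\bar n\le CNR^3\ln R$, uniformly in $M$. Letting $M\to\infty$ proves Eq. (13). ∎

### 3.4 Dependence of the transfer time on radius and particle number

Let $t_R$ be the first time at which $\sigma$ reaches $R$, and put $C_\gamma=40+10^4\gamma$. Suppose that $R>\sigma(0)+C_\gamma N$. Take in Theorem 1 the largest $L$ with $\sigma(0)+C_\gamma NL^4<R$. Every sinusoidal modulation then needs a time
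$$
t_R\ge\Lambda^{-1}(NL)^{L/4},\qquad L\ge\frac12\left(\frac{R-\sigma(0)}{C_\gamma N}\right)^{1/4}.\tag{21}
$$
Random switching within the same range of depths needs a mean time of at most $C_0NR^3\ln R$.

At fixed $N$, the first time is stretched exponential in $R$ and the second is polynomial. The separation survives for large clouds. Take $R=N^{1+\delta}$ with $\delta>0$, and $\sigma(0)\le R/2$. As $N\to\infty$, a given sinusoidal drive needs at least $\exp(cN^{\delta/4})$, while random switching needs $O(N^{4+3\delta}\ln N)$.

No bounded modulation can do better than linear growth of $\sigma$. Indeed, $i[T,Q]$ has degree 1, so $|d\sigma^2/dt|\le C(1+\sigma)$.

## 4. Summary and Conclusion

We have bounded the particle transfer in the trapped three dimensional Hubbard model for all particle numbers and interaction strengths. Under a sinusoidal modulation the radius is $O\big(N(\ln t/\ln\ln t)^4\big)$, whatever the frequency, amplitude and phase. Under random switching among three depths the radius reaches $R$ in mean time $O(NR^3\ln R)$.

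The constants are crude, and Theorem 1 is informative only at radii far beyond an $18^3$ lattice. It does not contradict the early growth reported in Ref. 1, and it does not decide which frequency is best at early times. We have not shown that the exponents 4 and 3 are optimal, or that a sinusoidal drive produces unbounded growth at all. Both theorems concern the single band model. In an experiment the switching rate, which is proportional to $R$, must stay below the band gap.

Within this model, tuning one frequency to the interaction energy cannot give sustained transfer. A modulation whose bandwidth grows with the target radius does, even at arbitrarily small amplitude.
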